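\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DontPrintSemicolon
\SetArgSty{textrm}
\SetKwFor{ParFor}{parallel for}{do}{end}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Out}{\mathrm{Out}}

\title{Parallel Batch-Dynamic Vertex Coloring by Keeping Colors Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hutton and Melrod that a proper
$(\Delta+1)$-coloring can be maintained under batches of edge updates with
$O(\log\Delta)$ expected amortized work per update and polylogarithmic span
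with high probability. The vertices are ordered at random, and each keeps its
color uniform among the colors that its higher neighbors leave free. A single
random walk then bounds both the work and the span.
\end{abstract}

\section{Introduction}

A proper coloring of a graph $G=(V,E)$ gives different colors to the endpoints
of every edge. If the maximum degree is at most $\Delta$, then $\Delta+1$ colors
suffice, because the vertices can be colored one at a time and each finds a
color that its neighbors have not taken.

In the \emph{dynamic} problem, $G$ starts as an empty graph on $n$ vertices and
changes by edge insertions and deletions. It is \emph{$\Delta$-bounded} if its
degrees never exceed $\Delta$. In the \emph{parallel batch-dynamic} problem the
updates come in batches, a proper coloring is required after each batch, and we
measure both work and span. As in the earlier work on this problem, the
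adversary is \emph{oblivious}: the batches are fixed before the algorithm makes
any random choice. We give a new proof of the following result.

\begin{theorem}[Hutton and Melrod \cite{HM}]\label{thm:main}
A proper $(\Delta+1)$-coloring of a $\Delta$-bounded dynamic graph can be
maintained by a randomized algorithm whose expected amortized work is
$O(\log\Delta)$ per update, and whose span on a batch of $b$ updates is
$O(\polylog b+\polylog n)$ with high probability.
\end{theorem}

Our algorithm repeats one local rule until nothing changes. It has no levels or
timestamps, never uncolors a vertex, and never breaks symmetry between
neighbors. The analysis uses no potential function and no concentration
inequality. The algorithm also does not need to know $\Delta$, and it gives each
vertex $v$ a color in $\{0,\dots,\deg(v)\}$.

\subsection{Related Work}

\paragraph{Sequential setting.}
Bhattacharya, Chakrabarty, Henzinger and Nanongkai \cite{BCHN} gave an algorithm
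with $O(\log\Delta)$ expected amortized update time, based on a dynamic
hierarchy of levels. Bhattacharya et al.\ \cite{BGKLS} and Henzinger and Peng
\cite{HP} reduced the time to $O(1)$. From \cite{BCHN} we take the arrangement
in which a vertex counts the colors of the neighbors above it and reports its
own color to those below it. From \cite{HP} we take random ranks, and the idea
that the expected rank should halve along a recoloring path. In \cite{HP},
neighbors shared between vertices of the path are handled with a refined
sampling rule and a potential function. For our walk they cause no difficulty
(Lemma~\ref{lem:walk}).

\paragraph{Parallel batch-dynamic setting.}
Hutton and Melrod \cite{HM} prove Theorem~\ref{thm:main} by relaxing the
hierarchy of \cite{BCHN}. They combine parallel list coloring with procedures
that raise and lower vertices, paid for by a token argument. Independently,
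Ghaffari and Koo \cite{GK} obtained the stronger bound of $O(1)$ expected work
per update, with $O(\log^2 n\log\log n)$ depth. Their algorithm, the simplest
previous one that we know of, uses fixed random levels and passes the state of
being uncolored from vertex to vertex. They describe its analysis as far more
intricate than those of the sequential algorithms. They also show that the
natural bound on the probability of a conflict is false, since conditioning on
the time of a vertex's last recoloring biases its color. Our proof never
conditions on such a time.

\paragraph{Maintaining a distribution.}
Keeping the output of a dynamic algorithm exactly distributed as that of a static
random process is an established idea. Censor-Hillel, Haramaty and Karnin
\cite{CHK} use it for maximal independent sets, and remark on the high cost of
simulating random greedy coloring. Kaplan, Naori and Sadeh \cite{KNS} use it to
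edge-color forests. Our local rule is the textbook maximal coupling
\cite[Section~4.2]{LP}, which Feng et al.\ \cite{FHSY} use to update samples
from graphical models. Liu and Yin \cite{LY} parallelize a sequential sampler by
iterating coupled local updates to a fixed point. Our contribution is to apply
these ideas to palettes under a random order, and to dominate the resulting
cascade by a random walk.

\begin{remark}
We simplify the proof of Theorem~\ref{thm:main}; we do not match the constant
work bound of \cite{GK}. It would be interesting to find an equally short proof
of that bound.
\end{remark}

\section{Technical Overview}

\subsection{Warmup: a single vertex}
Order the vertices at random and direct every edge downward. The \emph{palette}
of $v$ consists of the colors in $\{0,\dots,\deg(v)\}$ not used by its
in-neighbors. If $v$ has $d(v)$ out-neighbors, then its palette has more than
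$d(v)$ colors.

We keep the color of $v$ uniform in its palette at all times. So $v$ may change
color even when it has no conflict, in order to give a newly freed color its
share of probability. When an in-neighbor changes color, the palette gains at
most one color and loses at most one. Uniformity can then be restored while
changing the color of $v$ with probability at most $1/(d(v)+1)$. If $v$ does
change, it sends a message to each of its $d(v)$ out-neighbors.

\subsection{A parallel algorithm}
Thus one message to $v$ causes, in expectation, at most $1/(d(v)+1)$ messages to
each out-neighbor. A walk that steps to a uniformly random out-neighbor carries
at least this much probability along each edge, so it dominates the messages.
The expected rank of the walk halves at every step, and it survives $t$ steps
with probability at most $\Delta2^{-t}$.

To process a batch, all vertices apply the rule simultaneously, in rounds. A
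vertex may react to a color that is about to change again. This is harmless:
information flows only downward, so the sequence of palettes that a vertex sees
is independent of its own coins. The expected length of the walk gives
$O(\log\Delta)$ work per update, and its tail gives $O(\log n)$ rounds.

\section{Preliminaries}

\subsection{Model and primitives}
We use the binary-forking work-span model \cite{BFGS}, in which we assume that a
uniform integer from a given range can be drawn in constant time. Logarithms are
to base two, and $2\le\Delta\le n$. \emph{With high probability} (whp) means
with probability at least $1-n^{-a}$ for any desired constant $a$. A batch is a
set of $b$ insertions of absent edges and deletions of present edges, so
$2b\le n^2$. If repeated or redundant updates are allowed, a semisort and a
batch of lookups remove them first, in $O(b)$ expected work and
$O(\polylog b+\polylog n)$ span whp.

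We use the following standard primitives, as does \cite{HM}. On inputs of size
polynomial in $n$, each has $O(\polylog n)$ span whp.\footnote{The cited failure
probabilities refer to the size of the instance, which may be far below $n$.
This is harmless. A semisort of $k$ records that overruns its span bound, an
event of probability $O(1/k)$, can be abandoned for merge sort. A dictionary can
be realized by universal hashing into linearly many buckets, each a
batch-parallel search tree \cite{BFS}, with the operations semisorted by bucket.
The span is then always polylogarithmic, and the expected work is unchanged.}
\begin{itemize}
\item \emph{Prefix sums} and \emph{filtering} on $k$ items take $O(k)$ work.
\item A \emph{semisort} groups $k$ records by key in $O(k)$ expected work
\cite{GSSB}.
\item A \emph{dictionary} performs a batch of $k$ insertions, deletions or
lookups in $O(k)$ expected amortized work \cite{GMV}. It occupies linear space,
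so a dictionary with $s$ keys can be listed in $O(s+1)$ work.
\end{itemize}

\subsection{The random order}
Each vertex has a fixed \emph{rank} $r(v)$, drawn independently and uniformly
from $[0,1]$. The algorithm only compares ranks, so it stores a uniformly random
permutation in their place. We write $u\to v$ if $\{u,v\}$ is an edge and
$r(u)>r(v)$. Let $\Out(v)=\{w:v\to w\}$ and $d(v)=|\Out(v)|$. A \emph{descending
walk} repeatedly moves to a uniformly random out-neighbor, and stops at a vertex
that has none.

\begin{lemma}\label{lem:walk}
Fix a graph of maximum degree at most $\Delta$ and a vertex $x$. For every
integer $t\ge0$, the probability, over the ranks and the walk, that a descending
walk from $x$ makes at least $t$ steps is at most $\Delta2^{-t}$.
\end{lemma}

\begin{proof}
We reveal the ranks as the walk proceeds, starting with $r(x)$. At the current
vertex $v$, inspect the neighbors in uniformly random order, revealing their
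ranks, and move to the first one whose rank is below $r(v)$. Stop if there is
none. For any fixed ranks this chooses a uniform out-neighbor, as required.
Whenever the walk arrives at a vertex, that vertex has the smallest rank revealed
so far. Given all that has been seen, the unrevealed ranks are still independent
and uniform.

Let $\rho_j$ be the rank of the vertex reached after $j$ steps, with $\rho_j=0$
if the walk stops earlier. Condition on all that has been seen on arrival at
this vertex. Only its unrevealed neighbors can be lower, and each is lower with
probability $\rho_j$. So another step is made with probability at most
$\Delta\rho_j$. If it is made, the new rank is uniform in $[0,\rho_j)$. Hence
$\E[\rho_{j+1}]\le\E[\rho_j]/2$, and $\E[\rho_j]\le2^{-j-1}$ for all $j$. Step
$t\ge1$ is therefore made with probability at most
$\Delta\,\E[\rho_{t-1}]\le\Delta2^{-t}$. The case $t=0$ is trivial.
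\end{proof}

\section{Switching palettes}

\subsection{Algorithm}
The subroutine $\textsc{Switch}(c,P,P')$ takes nonempty finite sets $P,P'$ and a
color $c\in P$, and returns a color in $P'$. Let $A=P'\setminus P$ be the added
colors and $R=P\setminus P'$ the removed ones.
\begin{description}
\item[Case 1: $|P'|\ge|P|$.] If $c\in P'$, keep $c$ with probability $|P|/|P'|$.
If $c$ is not kept, and in particular if $c\in R$, return a uniform color
from $A$.
\item[Case 2: $|P'|<|P|$.] If $c\in P'$, keep $c$. Otherwise, return a uniform
color from $A$ with probability $|A|/|R|$, and a uniform color from $P'$ with
the remaining probability.
\end{description}
The rule is well defined. In Case 1, $A=\emptyset$ forces $P'=P$, and then $c$
is kept. In Case 2, $|R|-|A|=|P|-|P'|>0$.

\subsection{Analysis}

\begin{lemma}\label{lem:switch}
If $c$ is uniform in $P$, then $c'=\textsc{Switch}(c,P,P')$ is uniform in $P'$,
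and
\[
\Pr[c'\ne c]\le\frac{\max(|A|,|R|)}{|P'|}.
\]
\end{lemma}

\begin{proof}
A given color in $P\cap P'$ is returned with probability
\[
\frac1{|P|}\cdot\frac{|P|}{|P'|}\quad\text{in Case 1,}\qquad
\frac1{|P|}+\frac{|R|}{|P|}\cdot\frac{|P|-|P'|}{|R|}\cdot\frac1{|P'|}
\quad\text{in Case 2.}
\]
Both expressions equal $1/|P'|$. The colors of $A$ share the remaining
probability equally, so $c'$ is uniform. In Case 1 the color changes exactly
when $c'\in A$, which has probability $|A|/|P'|$. In Case 2 it changes exactly
when $c\in R$, which has probability $|R|/|P|\le|R|/|P'|$.
\end{proof}

\section{Data structures and update framework}

\subsection{Data structures}
Each vertex $v$ stores its color $\chi(v)$, its degree, and three dictionaries:
\begin{itemize}
\item the set $\Out(v)$;
\item the nonzero counters $\mu_v(c)$, where $\mu_v(c)$ is the number of
in-neighbors whose last reported color is $c$;
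\item the palette $P(v)=\{c\in\{0,\dots,\deg(v)\}:\mu_v(c)=0\}$.
\end{itemize}
The counters of $v$ sum to $\deg(v)-d(v)$, so
\begin{equation}\label{eq:size}
|P(v)|\ge d(v)+1.
\end{equation}
Initially there are no edges, $P(v)=\{0\}$ and $\chi(v)=0$. Setting this up and
drawing the permutation takes $O(n)$ work.

\subsection{Update framework}
Vertices learn of changes through messages.
\begin{itemize}
\item Inserting an edge $u\to v$ creates one message for each endpoint. It tells
$u$ to increment $\deg(u)$ and add $v$ to $\Out(u)$. It tells $v$ to increment
$\deg(v)$ and $\mu_v(\chi(u))$, where $\chi(u)$ is the color before the batch.
Deleting the edge creates the two opposite messages.
\item When $u$ changes color from $c$ to $c'$, it creates one message for each
$v\in\Out(u)$, telling $v$ to decrement $\mu_v(c)$ and increment $\mu_v(c')$.
\end{itemize}

\begin{lemma}\label{lem:apply}
Applying $m\ge1$ messages at $v$ adds a set $A$ of at most $m$ colors to $P(v)$
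and removes a set $R$ of at most $m$ colors. We can apply the messages and list
$A$ and $R$ in $O(m)$ expected amortized work and $O(\polylog n)$ span whp.
\end{lemma}

\begin{proof}
A color can enter the palette only when the degree rises or a counter falls, and
each message contains at most one such change. A color can leave only when the
degree falls or a counter rises, and again each message contains at most one
such change. This bounds $|A|$ and $|R|$.

To apply the messages, sum the changes to the degree, semisort and sum the
changes to the counters, and update $\mu_v$ and $\Out(v)$. The only colors that
can enter or leave $P(v)$ are the $O(m)$ colors that are named in a message or
lie between the old and new degrees. Test these in parallel and update $P(v)$.
\end{proof}

\section{Parallel dynamic $(\Delta+1)$-coloring}

\subsection{The complete algorithm}
Algorithm~\ref{alg:update} processes a batch. We call an iteration of its while
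loop a \emph{round}, and number the rounds of each batch from $1$.

\begin{algorithm}[ht]
Create the two messages of each update in $S$.\;
\While{there are undelivered messages}{
  Semisort these messages by recipient and deliver them.\;
  \ParFor{each recipient $v$}{
    Apply the messages, changing the palette of $v$ from $P$ to $P'$.\;
    $\chi(v)\gets\textsc{Switch}(\chi(v),P,P')$.\;
    \If{$\chi(v)$ changed}{
      Create a message for each vertex of $\Out(v)$, to be delivered in the next
      round.\;
    }
  }
}
\caption{$\textsc{Update}(S)$}\label{alg:update}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The loop ends within $n$ rounds. At that point $\chi$ is proper and
$\chi(v)\le\deg(v)\le\Delta$ for all $v$.
\end{lemma}

\begin{proof}
A recipient in round $t$ is the last vertex of a directed path on $t$ vertices.
Ranks decrease along such a path, so $t\le n$. After every round,
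$\chi(v)\in P(v)$ for all $v$. When no message remains, $\mu_v$ counts the
current colors of the in-neighbors of $v$, so $\chi(v)$ differs from all of them.
\end{proof}

\subsection{Full analysis}
For the analysis we pad every batch to exactly $n$ rounds and let every vertex
call \textsc{Switch} in every round. This changes nothing, since
$\textsc{Switch}(c,P,P)=c$. The output distribution of \textsc{Switch} depends
only on $c$, $P$ and $P'$, and not on how the sets are stored. The colors are
therefore independent of the random choices inside the primitives, and we may
regard each call at $v$ as a fixed function of its arguments and of fresh coins
private to $v$.

Fix a batch of $b$ updates. From now on, degrees and edges refer to the graph
after this batch, which every vertex uses once it has applied the messages of
round $1$. Let $m_t(v)$ be the number of messages that $v$ receives in round
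$t$, and let $M_t=\sum_v m_t(v)$. Let $P_t(v)$ be the palette of $v$ after round
$t$, and let $X_t(v)$ be the indicator that $v$ changes color in round $t$.

\begin{lemma}\label{lem:change}
Let $\mathcal H_v$ consist of all ranks and all coins, past and future, of the
vertices ranked above $v$. Then $\mathcal H_v$ determines $m_t(v)$ and $P_t(v)$,
and
\[
\E[X_t(v)\mid\mathcal H_v]\le\frac{m_t(v)}{|P_t(v)|}.
\]
\end{lemma}

\begin{proof}
The updates are fixed in advance, and colors are reported only downward. So
$\mathcal H_v$ determines the color of every vertex above $v$ in every round of
every batch. It therefore determines all messages to $v$, and with them the
entire sequence of palettes of $v$.

Condition on $\mathcal H_v$. The coins of $v$ remain independent, and $v$ applies
\textsc{Switch} along a fixed sequence of palettes. Its color starts uniform in
$\{0\}$. By Lemma~\ref{lem:switch} and induction, it is uniform in the current
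palette after every round of every batch. The inequality now follows from
Lemma~\ref{lem:switch}, since $|A|,|R|\le m_t(v)$ by Lemma~\ref{lem:apply}.
\end{proof}

\begin{lemma}\label{lem:messages}
For every $t\ge0$, we have $\E[M_{t+1}]\le2b\cdot\min(1,\Delta2^{-t})$.
\end{lemma}

\begin{proof}
Fix the ranks $r$, and put $x_t(v)=\E[m_{t+1}(v)\mid r]$. Then $x_0(v)=m_1(v)$
is the number of updates incident to $v$. For $t\ge1$, Lemma~\ref{lem:change}
and \eqref{eq:size} give
\[
x_t(w)=\sum_{v\to w}\E[X_t(v)\mid r]\le\sum_{v\to w}\frac{x_{t-1}(v)}{d(v)+1}.
\]
Now start a descending walk from each endpoint of each update. Let $y_t(w)$ be
the expected number of these walks, given $r$, that make at least $t$ steps and
are at $w$ after $t$ steps. Then $y_0=x_0$ and
\[
y_t(w)=\sum_{v\to w}\frac{y_{t-1}(v)}{d(v)},
\]
so $x_t(w)\le y_t(w)$ by induction. Summing over $w$ and averaging over $r$, we
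see that $\E[M_{t+1}]$ is at most the expected number of walks that make at
least $t$ steps. The graph and the $2b$ starting points do not depend on the
ranks, so Lemma~\ref{lem:walk} applies to each walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:correct} gives correctness.

\emph{Work.} In round $t$, delivering and applying the messages takes $O(M_t)$
expected amortized work, by Lemma~\ref{lem:apply}. Given the lists $A$ and $R$,
a recipient that keeps its color does constant further work. A recipient $v$
that changes color may list $P_t(v)$ to sample from it, and lists $\Out(v)$ to
create its messages. By \eqref{eq:size} this takes $O(|P_t(v)|)$ work, and
Lemma~\ref{lem:change} gives
\[
\E\bigl[X_t(v)\,|P_t(v)|\bigr]\le\E[m_t(v)].
\]
So round $t$ takes $O(\E[M_t])$ expected amortized work in all. By
Lemma~\ref{lem:messages},
\[
\sum_{t\ge1}\E[M_t]\le2b\sum_{t\ge0}\min(1,\Delta2^{-t})\le2b(\log\Delta+3).
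\]
Summing over the batches gives $O(\log\Delta)$ expected amortized work per
update.

\emph{Span.} By Markov's inequality and Lemma~\ref{lem:messages}, the loop runs
for more than $t$ rounds with probability
\[
\Pr[M_{t+1}\ge1]\le2b\Delta2^{-t}\le n^32^{-t},
\]
which is at most $n^{-a}$ for $t=\lceil(a+3)\log n\rceil$. A round consists of a
constant number of stages, each of which calls primitives in parallel. There are
polynomially many calls in the batch, so by a union bound all of them have
$O(\polylog n)$ span whp. The whole batch therefore has $O(\polylog n)$ span whp.
\end{proof}

\end{document}
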